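\documentclass{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LH}{\mathrm{L}(H)}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}_{\infty,\infty}(H)}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fs}{\mathrm{Fs}^*}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ran}{\mathrm{ran\,}}
\newcommand{\coker}{\mathrm{coker\,}}
\newcommand{\set}[2]{\left\{{#1}\mid{#2}\right\}}
\newcommand{\proof}{\noindent{\sl Proof.}\hspace{5pt}}
\newcommand{\qed}{\hfill $\Box$ \bigskip}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
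\newtheorem{rem}[thm]{\sc Remark}

\numberwithin{equation}{section}

\title{Fredholm systems of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\maketitle

\section*{Introduction}

Two closed subspaces of a Hilbert space $H$ form a Fredholm pair when they are complementary up to finite dimensional errors. Such pairs occur in perturbation theory (see \cite{kat}), as Cauchy data of elliptic operators (see \cite{bw}), and in infinite dimensional Morse theory. Abbondandolo and Majer \cite{am} determined the topology of the space $\mathrm{Fp}^*(H)$ of Fredholm pairs of infinite dimensional subspaces: its components are labelled by the index, they are pairwise homeomorphic, and each is homotopy equivalent to $BO$ or $BU$, according to the field. See \cite[Chapter 8]{dsw} for a recent account, \cite{bk} for Fredholm pairs in Banach spaces, and \cite{ac} for the components of related spaces of pairs.

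This paper extends their theorem to any number of subspaces, subject to any finite set of linear Fredholm conditions. The proof for pairs begins by putting one subspace in a standard position. Larger systems have moduli, and cannot be normalized in this way. For instance, classifying four pairwise complementary subspaces amounts to classifying, up to similarity, all operators whose spectrum avoids $0$ and $1$.

\medskip

We first prescribe a family $\E$ of subsets of $\{1,\dots,n\}$, and require that for each $e\in\E$ the subspaces $V_j$, $j\in e$, decompose $H$ up to finite dimensional errors. Unless it is empty for an obvious reason, the resulting space is homotopy equivalent to
\[
(\Z\times BO)^{|\E|} \quad\mbox{or}\quad (\Z\times BU)^{|\E|}
\]
(Theorem \ref{patterns}). So, however the conditions overlap, their index bundles satisfy no relation, and there is no further homotopy invariant. If the decompositions are required to be exact, the space is contractible. The theorem of \cite{am} is the case $\E=\{\{1,2\}\}$. Pairwise Fredholm quadruples were studied by Enomoto and Watatani \cite{ew}, who used the sum of the six indices to extend the Gelfand--Ponomarev defect. Our result shows that these six integers are arbitrary and classify the quadruples up to deformation.

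\medskip

We then allow arbitrary linear conditions, in which intersections may occur as well as sums. The previous statement is no longer true, but there is still a complete answer (Theorem \ref{systems}). The space is homotopy equivalent to a finite disjoint union of finite products of the spaces $\Z\times BO$, $\Z\times BU$, $\Z\times BSp$. The terms of the union and their factors are read off from certain flags in a finite dimensional vector space.

\medskip

Both results come from a theorem on operators. For arbitrary rectangular matrices $A_1,\dots,A_n$ of the same size, we determine the homotopy type of the set of tuples $(X_1,\dots,X_n)$ of bounded operators such that $\sum A_j\otimes X_j$ is Fredholm (Theorem \ref{main}). The same is then done for every matrix of noncommutative polynomials (Corollary \ref{poly}). For the polynomial $x_1$ this is the theorem of Atiyah and J\"anich, which we use.

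\medskip

Several ideas are borrowed. The correspondence between sets of orthogonal bricks and abelian subcategories is due to Ringel \cite{rin}, and our decomposition of the Fredholm locus is modelled on Schofield's classification of the universal localizations of a hereditary ring \cite{sch}. Lemma \ref{density} adapts the proof of Jacobson's density theorem. The use of an absorption property to turn a semigroup of homotopy classes into a group follows Cuntz \cite{cun}. A related $K$-theoretic classification, of homomorphisms from Leavitt path algebras to purely infinite algebras, is due to Corti\~nas and Montero \cite{cm}. An appendix proves the variant of Glimm's lemma \cite{gli} which we need.

\section{Spaces of Fredholm systems}
\label{secsys}

Let $H$ be a separable infinite dimensional Hilbert space over $\K=\R$ or $\C$. The algebra $\LH$ of bounded operators and its invertible group $\GL(H)$ carry the norm topology. The closed subspaces of infinite dimension and codimension, metrized by the distance between their orthogonal projectors, form a contractible manifold $\Gr$, modelled on $\LH$. Let $\St$ be the open set of injective operators whose range belongs to $\Gr$. Then $X\mapsto\ran X$ is a principal $\GL(H)$-bundle $\St\to\Gr$ (see \cite[section 2]{am}). We fix a global section of it, and so identify every $V\in\Gr$ with $H$.

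For $D=\R,\C,\mathbb{H}$, let $BGL_D$ stand for $BO$, $BU$, $BSp$, respectively. We use the following classical facts.
\begin{enumerate}
\item The general linear group of a separable infinite dimensional Hilbert space over $D$ is contractible (Kuiper \cite{kui}).
\item The Fredholm operators on such a space form a space of the homotopy type of $\Z\times BGL_D$, and compact families of them are classified up to homotopy by their index bundles (Atiyah \cite{ati}, J\"anich \cite{jan}; the deduction from (i) is the same for the three fields).
\item Semi-Fredholm operators form an open set, on which the index, finite or not, is locally constant \cite[IV \S 5]{kat}.
\item A weak homotopy equivalence between metrizable Banach manifolds is a homotopy equivalence \cite{pal}.
\item Homotopy equivalent connected metrizable manifolds modelled on the same infinite dimensional Banach space are homeomorphic. This is proved in \cite{hs} when the model is homeomorphic to its countable power, which is always the case by \cite{tor}.
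\end{enumerate}

\paragraph{Prescribed decompositions.}
Given $V=(V_1,\dots,V_n)\in\Gr^n$ and $e\subset\{1,\dots,n\}$, consider the sum operator
\[
\Sigma_e(V):\bigoplus_{j\in e}V_j\to H,\quad (v_j)\mapsto\sum_{j\in e}v_j .
\]
Let $\E$ be a family of subsets of $\{1,\dots,n\}$, and let $\E_0\subset\E$. We define $\Fs(\E,\E_0)$ to be the open set of those $V\in\Gr^n$ such that $\Sigma_e(V)$ is Fredholm for all $e\in\E$ and invertible for all $e\in\E_0$. Since the $V_j$ have infinite dimension and codimension, this set is empty if some member of $\E$ has fewer than two elements, or is contained in another member. Through the identifications $V_j\cong H$ and fact (ii), each $\Sigma_e$, $e\in\E$, defines an {\em index map} $\Fs(\E,\E_0)\to\Z\times BGL_\K$.

\begin{thm}
\label{patterns}
Assume that every member of $\E$ has at least two elements and that none is contained in another. Set $m=|\E\setminus\E_0|$. Then the index maps of the $\Sigma_e$, $e\in\E\setminus\E_0$, define a homotopy equivalence
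\[
\Fs(\E,\E_0)\longrightarrow(\Z\times BGL_\K)^m .
\]
The connected components are pairwise homeomorphic. In particular, $\Fs(\E,\E)$ is non-empty and contractible.
\end{thm}

Thus the pairwise Fredholm $n$-tuples form a space of the homotopy type of $(\Z\times BGL_\K)^{n(n-1)/2}$, and the pairwise complementary ones form a contractible space.

\paragraph{Arbitrary linear conditions.}
A {\em finite system} $\mathbf{E}=(F;E_1,\dots,E_n)$ is a finite dimensional $\K$-vector space $F$ with $n$ subspaces. A morphism $\mathbf{E}\to\mathbf{E}'$ is a linear map $F\to F'$ sending each $E_j$ into $E_j'$. Let $\Fs(\mathbf{E})$ be the set of those $V\in\Gr^n$ for which the sum operator
\[
\Sigma_{\mathbf{E}}(V):\bigoplus_{j=1}^n E_j\otimes V_j\to F\otimes H
\]
is Fredholm. Imposing finitely many such conditions is the same as imposing the one given by the direct sum of the systems. The operator $\Sigma_e$ corresponds to the system $Q_e$ which has $F=\K$, $E_j=\K$ for $j\in e$, and $E_j=0$ otherwise. The dual condition, that $H\to\bigoplus_j H/V_j$ be Fredholm, corresponds for $n\geq 2$ to the images of the coordinate axes in $\K^n/\K(1,\dots,1)$.

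The {\em factors} of a flag $0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_k=F$ are the systems formed by $F_i/F_{i-1}$ and the images in it of the spaces $E_j\cap F_i$. Call the flag {\em admissible} if in each factor at least two of the $n$ subspaces are non-zero, and every non-zero morphism between two factors, distinct or not, is an isomorphism of systems. A {\em type} of $\mathbf{E}$ is the set of isomorphism classes of the factors of an admissible flag; order and multiplicities are disregarded. The endomorphism algebra $D_T$ of a factor $T$ of such a flag is a division algebra, so it is $\C$ if $\K=\C$, and one of $\R,\C,\mathbb{H}$ if $\K=\R$.

\begin{thm}
\label{systems}
Every finite system $\mathbf{E}$ has finitely many types, and
\[
\Fs(\mathbf{E})\;\simeq\;\bigsqcup_{\T}\;\prod_{T\in\T}\bigl(\Z\times BGL_{D_T}\bigr),
\]
where $\T$ runs over the types of $\mathbf{E}$. The components belonging to the same type are pairwise homeomorphic.
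\end{thm}

Theorems \ref{patterns} and \ref{systems} are proved in section \ref{secproofs}.

\paragraph{Examples.}
Take $F=\K^2$, $E_1=E_2=\K(1,0)$, $E_3=\K(1,1)$, $E_4=\K(0,1)$. The condition is that $V_3+V_4$ has finite codimension and that the sum operator $V_1\oplus V_2\oplus(V_3\cap V_4)\to H$ is Fredholm. The admissible flags are $0\subset F$ and $0\subset E_1\subset F$, the latter with factors $Q_{\{1,2\}}$ and $Q_{\{3,4\}}$. Hence
\[
\Fs(\mathbf{E})\simeq(\Z\times BGL_\K)\sqcup(\Z\times BGL_\K)^2 .
\]
All three division algebras occur when $\K=\R$. Indeed, let $F=D^2$, with the two axes and the graphs of the left multiplications by the standard basis elements of $D$. The endomorphisms of this system are the right multiplications by elements of $D$, and the flag $0\subset F$ is admissible.

\begin{rem}
Subspaces of finite dimension or codimension add nothing new. They can be replaced by $0$ or by $H$ without affecting the Fredholm condition. This condition then forces the $E_j$ with $V_j=H$ to be in direct sum, and their sum $F'$ to meet trivially each $E_j$ with $V_j\in\Gr$. What remains is the condition defined by the images of the latter spaces in $F/F'$.
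\end{rem}

\section{The Fredholm locus of a pencil}
\label{secpen}

A {\em pencil} $A$ is an $n$-tuple of linear maps $A_j:E_A\to F_A$ between finite dimensional $\K$-vector spaces. A morphism $A\to A'$ is a pair of linear maps $\phi:E_A\to E_{A'}$, $\psi:F_A\to F_{A'}$ with $\psi A_j=A_j'\phi$ for all $j$. Pencils form an abelian category. For $X\in\LH^n$ we set
\[
A(X):=\sum_{j=1}^n A_j\otimes X_j:E_A\otimes H\to F_A\otimes H,\qquad
\Fr(A):=\set{X\in\LH^n}{A(X)\mbox{ is Fredholm}}.
\]
The notation $A(X)$ is also used for tuples of operators between two different spaces.

In this paper a {\em brick} is a pencil $T$ with $E_T\neq0$ and $F_T\neq0$ whose endomorphism algebra $D_T$ is a division algebra. It satisfies
\begin{equation}
\label{nondeg}
\bigcap_j\ker T_j=0,\qquad\sum_j\ran T_j=F_T,
\end{equation}
since otherwise a summand $\K\to0$ or $0\to\K$ would split off. A {\em semibrick} is a finite set of isomorphism classes of bricks, with no non-zero morphisms between distinct members. A semibrick $\T$ is a {\em type} of $A$ if it is the set of classes of the successive quotients of some filtration of $A$ by subpencils.

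\paragraph{Decomposition of $\mathbf{Fr(A)}$.}
Fix $X\in\LH^n$, and let $\mathcal{P}(X)$ be the full subcategory of the pencils $A$ for which $A(X)$ is Fredholm. A short exact sequence $0\to A'\to A\to A''\to0$ gives the exact sequence
\begin{equation}
\label{snake}
0\to\ker A'(X)\to\ker A(X)\to\ker A''(X)\to\coker A'(X)\to\coker A(X)\to\coker A''(X)\to0,
\end{equation}
with algebraic cokernels. So if two of $A',A,A''$ lie in $\mathcal{P}(X)$, the third does too. The image $U$ of a morphism in $\mathcal{P}(X)$ is a subpencil of the target and a quotient of the source, so $U(X)$ has finite dimensional kernel and cokernel. Therefore $\mathcal{P}(X)$ is closed under extensions, images, kernels and cokernels. It is thus an abelian category whose objects have finite length, and the Jordan--H\"older theorem holds in it.

A non-zero object $T$ of $\mathcal{P}(X)$ is simple when $U(X)$ is not Fredholm for any subpencil $0\neq U\neq T$. Non-zero objects have both spaces non-zero, because $\dim H=\infty$. By Schur's lemma, any finite set of classes of simple objects is then a semibrick. For a semibrick $\T$ we define
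\[
\Omega(\T):=\set{X\in\LH^n}{\mbox{every $T\in\T$ is a simple object of }\mathcal{P}(X)}.
\]

\begin{prop}
\label{decomp}
The set $\Fr(A)$ is the disjoint union of the sets $\Omega(\T)$, where $\T$ runs over the types of $A$. These sets are open, and only finitely many of them are non-empty.
\end{prop}

\proof
If $X\in\Fr(A)$, the composition factors of $A$ in $\mathcal{P}(X)$ form a type $\T(X)$, and $X\in\Omega(\T(X))$. Conversely, if $\T$ is a type and $X\in\Omega(\T)$, then $A\in\mathcal{P}(X)$ and a filtration defining $\T$ is a composition series. So $\T=\T(X)$.

The subpencils of $A$ form a compact real algebraic set $\Sub(A)$ in a finite union of products of Grassmannians. For $U\in\Sub(A)$ and $X\in\Fr(A)$, the operator $U(X)$ is a restriction of a Fredholm operator, so it has closed range and finite dimensional kernel. Trivializing $E_U$ and $F_U$ locally, we see that its index is a locally constant function $\Sub(A)\times\Fr(A)\to\Z\cup\{-\infty\}$. Hence the set $\Lambda(X)$ of the subpencils of $A$ lying in $\mathcal{P}(X)$ is a union of connected components of $\Sub(A)$, and by compactness it is locally constant in $X$. There are finitely many such unions. Finally $\Lambda(X)$ determines $\T(X)$, because its maximal chains are the composition series of $A$.
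\qed

\paragraph{The evaluation map.}
Let $\T$ be a semibrick and $\T_0\subset\T$. We consider the open set
\[
\Omega(\T,\T_0):=\set{X\in\Omega(\T)}{T(X)\mbox{ is invertible for every }T\in\T_0}.
\]
The spaces $E_T\otimes H$ and $F_T\otimes H$ are separable infinite dimensional Hilbert spaces over $D_T$, and $T(X)$ is $D_T$-linear. Let $\mathcal{F}_T$ be the space of $D_T$-linear operators $E_T\otimes H\to F_T\otimes H$ which are Fredholm, if $T\notin\T_0$, or invertible, if $T\in\T_0$.

\begin{thm}
\label{main}
For every semibrick $\T$ and every $\T_0\subset\T$, the map
\[
\ev:\Omega(\T,\T_0)\to\prod_{T\in\T}\mathcal{F}_T,\quad X\mapsto(T(X))_{T\in\T},
\]
is a homotopy equivalence. Consequently, every pencil $A$ has finitely many types $\T$, and
\[
\Fr(A)\simeq\bigsqcup_{\T}\prod_{T\in\T}(\Z\times BGL_{D_T}).
\]
\end{thm}

The second assertion follows from the first and Proposition \ref{decomp}. The proof of the first is completed in section \ref{sechom}. Until then we fix $\T\neq\emptyset$ and $\T_0$, and we write
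\[
A:=\bigoplus_{T\in\T}T,\quad E:=E_A,\quad F:=F_A,\quad D:=\mathrm{End}(A)=\prod_{T\in\T}D_T,\quad\Omega:=\Omega(\T,\T_0).
\]
The algebra $D$ is semisimple, and $D$-modules and $D$-linear maps split into $T$-components. We regard $\mathcal{F}:=\prod\mathcal{F}_T$ as an open subset of $\Hom_D(E,F)\otimes\LH$, so that $\ev(X)=A(X)$, and we set
\[
\Phi:=\set{X\in\LH^n}{A(X)\in\mathcal{F}}.
\]
By Proposition \ref{decomp}, $\Omega$ is open and closed in $\Phi$.

\paragraph{Existence.}
The first step is to show that $\Omega$ is not empty.

\begin{prop}
\label{exist}
There is $X\in\Omega(\T)$ such that $A(X)$ is invertible.
\end{prop}

\proof
The map $E^n\to F$, $(e_j)\mapsto\sum A_je_j$, is onto by (\ref{nondeg}). Let $N$ be its kernel, let $N'=N\oplus\K$, and let $\kappa_j:N'\to E$ be the $j$-th coordinate on $N$ and zero on $\K$. Denote by $Y_j:E^*\to N'^*$ the transpose of $\kappa_j$. For any pencil $U$, the map $U(Y)$ is
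\[
\Hom(E,E_U)\to\Hom(N',F_U),\quad\phi\mapsto\sum_jU_j\phi\kappa_j .
\]
It kills $\phi$ exactly when $(e_j)\mapsto\sum U_j\phi e_j$ factors through $F$, that is, when $\phi$ is the first component of a morphism $A\to U$. Moreover, all elements of its range vanish on the summand $\K$. Thus
\begin{equation}
\label{kerY}
\ker U(Y)\cong\Hom(A,U),\qquad\coker U(Y)\neq0\quad\mbox{if }F_U\neq0 .
\end{equation}

Choose decompositions of $D$-modules $\Hom(E,E)=K_1\oplus K_0$ and $\Hom(N',F)=C_1\oplus C_0$, with $K_0=\ker A(Y)$ and $C_1=\ran A(Y)$. By (\ref{kerY}), $K_0$ is the free $D$-module generated by $I_E$, and all the $T$-components of $C_0$ are non-zero. Since $H$ is infinite dimensional, there is an isomorphism
\[
R:K_0\otimes H\to C_0\otimes H,\qquad R\in\Hom_D(K_0,C_0)\otimes\LH .
\]
Every $\rho\in\Hom_D(K_0,C_0)$ is the restriction of a map of the form $\phi\mapsto\sum A_j\phi\kappa_j'$. In fact, the latter map is $D$-linear, and by (\ref{nondeg}) we can choose $\kappa_j':N'\to E$ with $\sum A_j\kappa_j'=\rho(I_E)$. Hence there is a tuple $Y'$ of operators $E^*\otimes H\to N'^*\otimes H$ such that $A(Y')$ restricts to $R$. For $X=Y\otimes I+\epsilon Y'$, the chosen decompositions give
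\[
A(X)=\begin{pmatrix}J+O(\epsilon)&0\\ O(\epsilon)&\epsilon R\end{pmatrix},
\]
with $J$ invertible. So $A(X)$ is invertible for small $\epsilon>0$.

Let $U$ be a subpencil of some $T\in\T$, with $0\neq U\neq T$. Every non-zero morphism from a member of $\T$ to $T$ is onto, so $\Hom(A,U)=0$. Also $F_U\neq0$, by (\ref{nondeg}). By (\ref{kerY}), $U(Y\otimes I)$ is semi-Fredholm of index $-\infty$. These subpencils form a compact set, so for small $\epsilon$ all the operators $U(X)$ have index $-\infty$. It remains to identify $E^*\otimes H$ and $N'^*\otimes H$ with $H$.
\qed

\section{Generic tuples}
\label{secgen}

Let $\pi:\LH\to\mathcal{C}$ be the projection onto the Calkin algebra. Set $\mathcal{H}:=\Hom_D(F,E)$, and fix a basis $h_1,\dots,h_r$ of this space over $\K$. For $X\in\Omega$, the inverse $\gamma(X)$ of $\sum A_j\otimes\pi(X_j)$ commutes with $D$, so it belongs to $\mathcal{H}\otimes\mathcal{C}$. Let $W(X)$ be the smallest subspace of $\mathcal{H}$ such that $\gamma(X)\in W(X)\otimes\mathcal{C}$. In terms of a basis $(w_\alpha)$ of $W(X)$,
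\begin{equation}
\label{gamma}
\gamma(X)=\sum_\alpha w_\alpha\otimes\gamma_\alpha,\quad\mbox{with }\gamma_\alpha\in\mathcal{C}\mbox{ linearly independent}.
\end{equation}
We call $X$ {\em generic} if $W(X)=\mathcal{H}$. From now on $S$ denotes a compact metric space, and all maps on $S$ are continuous. The main result of this section is the following.

\begin{prop}
\label{generic}
Every map $S\to\Omega$ is homotopic to a map whose values are all generic.
\end{prop}

\paragraph{A density lemma.}
The simplicity of the members of $\T$ gives a criterion for genericity.

\begin{lem}
\label{density}
Let $X\in\Omega$ and $W=W(X)$. If $WA_jW\subset W$ for every $j$, then $X$ is generic.
\end{lem}

\proof
Let $m=\dim F$, and let $y\in F^m$ be a vector whose entries form a basis of $F$. We let $\mathcal{H}$ and the $A_j$ act diagonally on $F^m$ and $E^m$. The spaces
\[
E':=Wy\subset E^m,\qquad F':=\sum_jA_jE'\subset F^m
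\]
define a subpencil $U$ of $A^{\oplus m}$, and $WF'\subset E'$ by assumption. Therefore $\sum w_\alpha|_{F'}\otimes\gamma_\alpha$ is a two-sided inverse of $\sum U_j\otimes\pi(X_j)$, and $U\in\mathcal{P}(X)$. Since $A^{\oplus m}$ is a semisimple object of $\mathcal{P}(X)$, its subobject $U$ is the image of an idempotent endomorphism $p$, which is an $m\times m$ matrix over $D$.

Apply a linear functional on $\mathcal{C}$, equal to $1$ at the unit, to the identity
\[
\sum_{j,\alpha}A_jw_\alpha\otimes\pi(X_j)\gamma_\alpha=I_F\otimes1 .
\]
We find $I_F\in\sum_jA_jW$. So $y\in F'$, that is $py=y$. Any $h\in\mathcal{H}$ intertwines the actions of $p$ on $F^m$ and on $E^m$, hence $hy=hpy=phy\in E'=Wy$. By the choice of $y$, this means that $h\in W$.
\qed

\paragraph{Parametrices.}
Let us write $P\equiv P'$ if $P-P'$ is a compact $D$-linear operator whose $T$-component vanishes for every $T\in\T_0$. This relation is compatible with composition of $D$-linear operators, and $\mathcal{F}$ consists of the operators which are invertible modulo $\equiv$. Every map $X:S\to\Phi$ has a continuous {\em parametrix}
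\[
G=\sum_{\alpha=1}^rh_\alpha\otimes g_\alpha,\quad g_\alpha:S\to\LH,\qquad A(X)G\equiv I,\quad GA(X)\equiv I .
\]
For the components in $\T_0$ one takes the true inverse. For the others one lifts the coefficients of the inverse over $\mathcal{C}$ by a continuous section of $\pi$, which exists by \cite{bg} (see also \cite[Appendix A]{am}). A tuple $X(s)\in\Omega$ is generic exactly when $g_1(s),\dots,g_r(s)$ are linearly independent modulo compact operators.

The next lemma is proved in the appendix.

\begin{lem}
\label{iso}
Let $\mathcal{G}\subset\LH$ be a separable linear subspace containing $I$. There are isometries $b_1,b_2,b_3\in\LH$ with orthogonal ranges, and a bounded positive semidefinite sesquilinear form $\omega$ on $\mathcal{G}$, such that $\omega(g,g)>0$ for every non-compact $g\in\mathcal{G}$, and
\[
(g'b_l)^*(gb_k)-\delta_{kl}\,\omega(g,g')I
\]
is compact for all $g,g'\in\mathcal{G}$ and all $k,l$.
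\end{lem}

In particular, $b_2^*gb_1$ is compact for every $g\in\mathcal{G}$. If $g_1,\dots,g_d\in\mathcal{G}$ are linearly independent modulo compact operators, their Gram matrix with respect to $\omega$ is invertible, so for each $k$
\begin{equation}
\label{row}
(g_1b_k,\dots,g_db_k):H^d\to H\quad\mbox{is left invertible modulo compact operators.}
\end{equation}

\paragraph{Proof of Proposition \ref{generic}.}
Let $X:S\to\Omega$ have the parametrix $\sum h_\alpha\otimes g_\alpha$. Apply Lemma \ref{iso} to the span $\mathcal{G}$ of $I$, of all the $g_\alpha(s)$, and of their adjoints. Fix $j$, and let $X'$ be obtained from $X$ by adding $\epsilon b_1b_2^*$ to the $j$-th entry. For small $\epsilon>0$, the segment from $X$ to $X'$ is a homotopy in $\Omega$. We claim that at every point of $S$
\begin{equation}
\label{grow}
W(X')=W(X)+\mathrm{span}\,\bigl(W(X)A_jW(X)\bigr).
\end{equation}
Write $\gamma=\gamma(X)$ as in (\ref{gamma}), and set $q=\pi(b_1b_2^*)$. The $\gamma_\alpha$ lie in $\pi(\mathcal{G})$, so $q\gamma_\alpha\pi(b_1)=0$ and $q\gamma_\alpha q=0$. It follows that
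\[
\gamma(X')=\gamma-\epsilon\,\gamma(A_j\otimes q)\gamma=\sum_\alpha w_\alpha\otimes\gamma_\alpha-\epsilon\sum_{\alpha,\beta}w_\alpha A_jw_\beta\otimes\gamma_\alpha q\gamma_\beta .
\]
So (\ref{grow}) holds if the elements $\gamma_\alpha$ and $\gamma_\alpha q\gamma_\beta$ are linearly independent. A linear relation among them reads
\[
\sum_\alpha\lambda_\alpha\gamma_\alpha+\sum_\alpha\gamma_\alpha q\,\theta_\alpha=0,\qquad\theta_\alpha=\sum_\beta\mu_{\alpha\beta}\gamma_\beta .
\]
Multiplying on the right by $\pi(b_1)$ and using (\ref{row}), we get $\lambda_\alpha=0$. A second use of (\ref{row}) then gives $\pi(b_2^*)\theta_\alpha=0$, that is $\theta_\alpha^*\pi(b_2)=0$. Since $\theta_\alpha^*\in\pi(\mathcal{G})$, (\ref{row}) with $d=1$ and $k=2$ forces $\theta_\alpha=0$. So $\mu_{\alpha\beta}=0$, and the claim is proved.

Perform this modification for $j=1,\dots,n$ in turn, choosing new isometries each time, and repeat the whole round $r+1$ times. For each $s\in S$ the corresponding subspaces of $\mathcal{H}$ increase, so some round leaves the subspace $W$ unchanged. By (\ref{grow}), $WA_jW\subset W$ for all $j$. Then $W=\mathcal{H}$ by Lemma \ref{density}, and this persists in the later rounds.
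\qed

Genericity will be used in the following form.

\begin{lem}
\label{left}
Let $X:S\to\Omega$ have generic values, and let $\sum h_\alpha\otimes g_\alpha$ be a parametrix. There are an isometry $b$ with $\dim\ker b^*=\infty$ and maps $\ell_0,\ell_1,\dots,\ell_r:S\to\LH$ such that
\[
\ell_\alpha g_\beta b=\delta_{\alpha\beta}I,\qquad0\leq\alpha\leq r,\quad1\leq\beta\leq r,
\]
and such that every operator $\ell_0(s)+\sum_{\alpha\geq1}u_\alpha\ell_\alpha(s)$, with $u_\alpha\in\LH$, is onto and has infinite dimensional kernel.
\end{lem}

\proof
Apply Lemma \ref{iso} to the span of $I$ and of all the $g_\alpha(s)$, and consider
\[
R(s):=(g_1(s)b_1,\dots,g_r(s)b_1,b_2,b_3):H^{r+2}\to H .
\]
Then $R(s)^*R(s)=\Gamma(s)\otimes I+K(s)$, where the positive definite matrix $\Gamma(s)$ and the compact operator $K(s)$ are continuous in $s$. Let $\sigma$ be a unilateral shift. Replacing each $b_k$ by $b_k\sigma^N$ does not change $\Gamma$, and replaces each entry $K_{\alpha\beta}$ of $K$ by $\sigma^{*N}K_{\alpha\beta}\sigma^N$, which tends to zero uniformly on $S$. So we may assume that $R^*R$ is invertible on $S$. Let $b=b_1$, and let $\ell_1,\dots,\ell_r,\ell_0$ be the first $r+1$ components of the left inverse $(R^*R)^{-1}R^*$. The required identities hold, and $f=\ell_0+\sum u_\alpha\ell_\alpha$ satisfies $fb_2=I$ and $fb_3=0$.
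\qed

\section{Homotopy of the Fredholm locus}
\label{sechom}

The sets $\Phi$ and $\Omega$ are invariant under the transformations $(X_j)\mapsto(uX_jv)$, with $u,v\in\GL(H)$. By Kuiper's theorem, a bundle of separable infinite dimensional Hilbert spaces over $S$ has a trivialization, which is unique up to homotopy. So a family of tuples acting between two such bundles, and satisfying the conditions which define $\Phi$, determines an element of the set $[S,\Phi]$ of free homotopy classes. In particular, the direct sum makes $[S,\Phi]$ a commutative semigroup. Since $\Omega$ is open and closed in $\Phi$, the set $[S,\Omega]$ is a subset of it. The identity $U(X\oplus Y)=U(X)\oplus U(Y)$, applied to the subpencils of the members of $\T$, shows that
\begin{equation}
\label{ideal}
X\in\Phi,\quad Y\in\Omega\quad\Longrightarrow\quad X\oplus Y\in\Omega .
\end{equation}
Below, an operator $f\in\LH$ also stands for $I_E\otimes f$ and $I_F\otimes f$.

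\paragraph{Absorption.}
Up to homotopy, a family in $\Omega$ contains any other family as a direct summand.

\begin{prop}
\label{absorb}
For all $x\in[S,\Omega]$ and $z\in[S,\Phi]$ there is $y\in[S,\Phi]$ such that $x=y+z$. Consequently, $[S,\Omega]$ is an abelian group.
\end{prop}

\proof
By Proposition \ref{generic}, $x$ is represented by a map $X$ with generic values. Let $Z$ represent $z$. Let $G=\sum h_\alpha\otimes g_\alpha$ and $G'=\sum h_\alpha\otimes u_\alpha$ be parametrices for $X$ and $Z$. With the notation of Lemma \ref{left}, set
\[
f:=\ell_0+\sum_{\alpha=1}^ru_\alpha\ell_\alpha,\qquad C_j:=Z_jf-b^*X_j .
\]
Then $fGb=G'$, and hence
\[
A(C)Gb=A(Z)G'-b^*A(X)Gb\equiv0 .
\]
So the operator $N:=bA(C)G$ satisfies $N^2\equiv0$. It follows that
\[
A(X+tbC)=A(X)+tbA(C)\equiv(I+tN)A(X)
\]
is invertible modulo $\equiv$ for every $t\in[0,1]$. Thus $X$ is homotopic in $\Phi$ to $X':=X+bC$.

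By construction $b^*X_j'=Z_jf$. Since $f$ is onto, with infinite dimensional kernel, the spaces $\ker f(s)$ form a bundle of infinite dimensional Hilbert spaces. Split the domain of $X'_j$ as $\ker f\oplus(\ker f)^\perp$ and its target as $\ker b^*\oplus\ran b$, and identify the second summands with $H$ by means of $f$ and $b^*$. Then
\[
X_j'=\begin{pmatrix}Y_j&*\\0&Z_j\end{pmatrix}.
\]
For $T\in\T$, the operator $T(X')$ is triangular, with diagonal $T(Y)$, $T(Z)$. The exact sequence of kernels and cokernels, analogous to (\ref{snake}), shows that $T(Y)$ is Fredholm, and invertible if $T\in\T_0$. So $Y$ defines a class $y\in[S,\Phi]$. Scaling the corner to zero, we obtain $x=y+z$.

Now let $x,z\in[S,\Omega]$. Applying the above to $z+z$ gives $x=(y+z)+z$, and $y+z\in[S,\Omega]$ by (\ref{ideal}). So $[S,\Omega]$ is a commutative semigroup in which every equation $x=w+z$ can be solved for $w$. It is non-empty by Proposition \ref{exist}, hence it is a group.
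\qed

\paragraph{Schur complements.}
Apply Propositions \ref{exist} and \ref{generic} with $\T$ in place of $\T_0$, and with $S$ a point. We obtain a generic $Z\in\Omega$ such that $A(Z)$ is invertible. We fix it, and set $G:=A(Z)^{-1}=\sum h_\alpha\otimes g_\alpha$.

\begin{lem}
\label{schur}
There are $B\in\LH^n$ and a continuous linear map $C:\Hom_D(E,F)\otimes\LH\to\LH^n$ such that
\[
A(C(P))\,G\,A(B)=P\quad\mbox{for every }P .
\]
\end{lem}

\proof
By (\ref{nondeg}) and the semisimplicity of $D$, there are $r_j,l_k\in\mathcal{H}$ with $\sum A_jr_j=I_F$ and $\sum l_kA_k=I_E$. Every $\phi\in\Hom_D(E,F)$ equals $\sum_{j,k}A_j(r_j\phi l_k)A_k$, so the maps $A_jh_\alpha A_k$ span $\Hom_D(E,F)$. Hence we can write
\[
P=\sum_{j,\alpha,k}A_jh_\alpha A_k\otimes u_{j\alpha k}(P),
\]
with $u_{j\alpha k}(P)\in\LH$ continuous and linear in $P$. Take $b$ and $\ell_\alpha$ from Lemma \ref{left}, applied to $Z$, and let $v_1,\dots,v_n$ be isometries with orthogonal ranges. Set
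\[
B_k:=bv_k,\qquad C_j(P):=\sum_{\alpha,k}u_{j\alpha k}(P)\,v_k^*\ell_\alpha .
\]
Then $C_j(P)g_\alpha B_k=u_{j\alpha k}(P)$, which gives the required identity.
\qed

\paragraph{Proof of Theorem \ref{main}.}
For $X\in\LH^n$ and $P\in\Hom_D(E,F)\otimes\LH$, consider the tuple of operators on $H\oplus H$
\[
M(X,P):=\begin{pmatrix}X&C(P)\\B&Z\end{pmatrix}.
\]
By Lemma \ref{schur},
\begin{equation}
\label{factor}
A(M(X,P))=\begin{pmatrix}I&A(C(P))G\\0&I\end{pmatrix}\begin{pmatrix}A(X)-P&0\\0&A(Z)\end{pmatrix}\begin{pmatrix}I&0\\GA(B)&I\end{pmatrix}.
\end{equation}
So $M(X,P)\in\Phi$ whenever $A(X)-P\in\mathcal{F}$. By (\ref{ideal}), after identifying $H^3$ with $H$, we obtain a continuous map
\[
\Theta:\mathcal{F}\to\Omega,\quad R\mapsto M(0,-R)\oplus Z .
\]

We claim that $\ev_*:[S,\Omega]\to[S,\mathcal{F}]$ is bijective. Let $R:S\to\mathcal{F}$. Scaling the corners of the outer factors in (\ref{factor}) to zero, we deform $\ev\circ\Theta\circ R$ into $R\oplus A(Z)\oplus A(Z)$. This family has the same index bundles as $R$, so it is homotopic to $R$ by facts (i) and (ii) of section \ref{secsys}. Hence $\ev_*$ is onto.

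Now let $X:S\to\Omega$. By (\ref{factor}), the tuples $M(tX,(t-1)A(X))$, $t\in[0,1]$, belong to $\Phi$. They join $M(0,-A(X))$ to $M(X,0)$, which is triangular and therefore homotopic to $X\oplus Z$. Thus
\[
\Theta_*\ev_*[X]=[X]+[Z]+[Z].
\]
Since $[S,\Omega]$ is a group, $\ev_*$ is injective, and the claim is proved.

Taking $S$ to be a point, we see that $\ev$ is bijective on path components. Let $X_0\in\Omega$ and $k\geq1$. A sphere in $\Omega$ whose image is null-homotopic is freely homotopic to a constant, by the claim, so $\ev$ is injective on $\pi_k(\Omega,X_0)$. A sphere in $\mathcal{F}$ based at $\ev(X_0)$ is freely homotopic to the image of a sphere in $\Omega$. The latter lies in the component of $X_0$, so it may be taken to be based at $X_0$. Each component of $\mathcal{F}$ has the homotopy type of a product of spaces $BGL_{D_T}$, which is an H-space, so freely homotopic based spheres in it represent the same element of $\pi_k$. Therefore $\ev$ is a weak homotopy equivalence between open subsets of Banach spaces, and fact (iv) concludes the proof.
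\qed

\section{From pencils to subspaces}
\label{secproofs}

\paragraph{Stiefel spaces.}
A subspace will be represented by an injective operator onto it. The requirement of injectivity does not affect homotopy types.

\begin{lem}
\label{stiefel}
Let $\mathcal{U}\subset\LH^n$ be an open set of tuples whose entries are all semi-Fredholm of index $-\infty$. Then the inclusion $\mathcal{U}\cap\St^n\hookrightarrow\mathcal{U}$ is a homotopy equivalence.
\end{lem}

\proof
We show first that a map $x:S\to\LH$, whose values are semi-Fredholm of index $-\infty$, is a uniform limit of maps into $\St$. By compactness, there is a finite dimensional subspace $H_0$ such that every $x(s)$ is bounded below on $H_0^\perp$. The spaces $N(s):=(x(s)H_0^\perp)^\perp$ form a bundle with infinite dimensional fibers, which we trivialize. The operator $x(s)$ is injective if its component $H_0\to N(s)\cong H$ is. These components can be uniformly approximated by maps with range in a fixed finite dimensional subspace $H_1$, and the latter become injective after adding an arbitrarily small injective operator $H_0\to H_1^\perp$.

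Both $\mathcal{U}$ and $\mathcal{U}\cap\St^n$ are open. By this approximation, every map $(D^k,\partial D^k)\to(\mathcal{U},\mathcal{U}\cap\St^n)$ from a disc of dimension $k\geq0$ is linearly homotopic, as a map of pairs, to a map into $\mathcal{U}\cap\St^n$. The conclusion follows from fact (iv).
\qed

\paragraph{The pencil of a finite system.}
To $\mathbf{E}=(F;E_1,\dots,E_n)$ we attach the pencil $A$ with $E_A=\bigoplus E_j$ and $F_A=F$, where $A_j$ is the projection onto $E_j$ followed by the inclusion. If $(\phi,\psi)$ is a morphism between two such pencils, then $\psi E_j\subset E_j'$ and $\phi=\bigoplus\psi|_{E_j}$. So morphisms of pencils and of systems are the same thing, and we write $Q_e$ also for the pencil of $Q_e$. Notice that $Q_{\{j\}}(X)=X_j$.

\begin{lem}
\label{types}
The types of $\mathbf{E}$ are the types of its pencil $A$ which contain none of the $Q_{\{j\}}$.
\end{lem}

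\proof
A flag $(F_i)$ gives the filtration of $A$ by the subpencils $\bigoplus_j(E_j\cap F_i)\to F_i$, whose successive quotients are the pencils of the factors. Every filtration whose quotients are bricks arises in this way. Indeed, let $U$ be one of its terms. The first property in (\ref{nondeg}) passes to extensions, so it holds for $A/U$, and this says that $E_U=\bigcap_jA_j^{-1}(F_U)=\bigoplus_j(E_j\cap F_U)$. Finally, a system with at most one non-zero subspace is a direct sum of one-dimensional systems, so its pencil is a brick only if it is some $Q_{\{j\}}$.
\qed

\paragraph{Proof of Theorem \ref{systems}.}
An index $j$ with $E_j=0$ contributes a contractible factor $\Gr$ and does not affect the types. So we may assume that all the $E_j$ are non-zero. The map
\[
\rho:\St^n\to\Gr^n,\quad X\mapsto(\ran X_1,\dots,\ran X_n),
\]
is a trivial bundle with contractible fiber. For $X\in\St^n$, the operator $A(X)$ is the composition of $\Sigma_{\mathbf{E}}(\rho(X))$ with an isomorphism. Hence $\Fs(\mathbf{E})\simeq\Fr(A)\cap\St^n$.

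Let $\T$ be a type of $A$ and $X\in\Omega(\T)$. Since $Q_{\{j\}}$ is a subpencil of $A$, the operator $X_j$ has closed range and finite dimensional kernel. If it is Fredholm, then $Q_{\{j\}}$ is a simple subobject of $A$ in $\mathcal{P}(X)$, so $Q_{\{j\}}\in\T$. The converse is clear. Thus $\Omega(\T)$ misses $\St^n$ when $\T$ contains some $Q_{\{j\}}$, and otherwise $\Omega(\T)\cap\St^n\simeq\Omega(\T)$ by Lemma \ref{stiefel}. The homotopy type of $\Fs(\mathbf{E})$ is now given by Proposition \ref{decomp}, Theorem \ref{main} and Lemma \ref{types}. The components belonging to one type are homotopy equivalent manifolds modelled on $\LH^n$, so they are homeomorphic by fact (v).
\qed

\paragraph{Proof of Theorem \ref{patterns}.}
As before, we may assume that every index lies in some member of $\E$. A non-zero morphism $Q_e\to Q_{e'}$ exists only if $e\subset e'$. So $\T:=\set{Q_e}{e\in\E}$ is a semibrick, all of whose division algebras equal $\K$. Let $\T_0:=\set{Q_e}{e\in\E_0}$.

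If $Q_e$ belongs to $\mathcal{P}(X)$ then it is simple there, because its target space is a line and every composition factor has a non-zero target space. In that case $X_j$ is semi-Fredholm of index $-\infty$ for each $j\in e$, since $Q_{\{j\}}$ is a proper subpencil of $Q_e$. Therefore
\[
\rho^{-1}(\Fs(\E,\E_0))=\Omega(\T,\T_0)\cap\St^n,
\]
and Lemma \ref{stiefel} applies to $\Omega(\T,\T_0)$. The section of $\rho$ fixed in section \ref{secsys}, the inclusion, the evaluation map and the projection give homotopy equivalences
\[
\Fs(\E,\E_0)\to\Omega(\T,\T_0)\cap\St^n\to\Omega(\T,\T_0)\to\prod_{e\in\E}\mathcal{F}_{Q_e}\to\prod_{e\in\E\setminus\E_0}\mathcal{F}_{Q_e}.
\]
Their composition is $V\mapsto(\Sigma_e(V))_{e\in\E\setminus\E_0}$. The components are homeomorphic by fact (v).
\qed

\paragraph{Noncommutative polynomials.}
Let $f$ be a rectangular matrix over the free algebra $\K\langle x_1,\dots,x_n\rangle$. Elementary row and column operations transform
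\[
\begin{pmatrix}a+bc&0\\0&1\end{pmatrix}\quad\mbox{into}\quad\begin{pmatrix}a&b\\-c&1\end{pmatrix}.
\]
Repeating this step (Higman's linearization \cite{hig}), one finds a pencil $L$ in the variables $x_0,\dots,x_n$ such that $f(X)$ is Fredholm if and only if $L(I,X)$ is.

\begin{cor}
\label{poly}
The set of $X\in\LH^n$ such that $f(X)$ is Fredholm has the homotopy type of
\[
\bigsqcup_{\T}\;\prod_{T\in\T\setminus\{Q_{\{0\}}\}}(\Z\times BGL_{D_T}),
\]
where $\T$ runs over the finitely many types of the pencil $Q_{\{0\}}\oplus L$.
\end{cor}

\proof
Every such type contains $Q_{\{0\}}$, which is a simple subobject at any point of the non-empty set $\Omega(\T)$. The map $(u,X)\mapsto(u,uX_1,\dots,uX_n)$ is a homeomorphism from the product of $\GL(H)$ and the given set onto $\bigsqcup_\T\Omega(\T,\{Q_{\{0\}}\})$. Now apply Theorem \ref{main}.
\qed

For example, let $\K=\R$ and $f=1+x_1^2$, so that $L=\bigl(\begin{smallmatrix}x_0&x_1\\-x_1&x_0\end{smallmatrix}\bigr)$. This is a brick with $D_L=\C$, and each subpencil $U$ with $E_U\neq0$ has $F_U=F_L$. So $\{Q_{\{0\}},L\}$ is the only type, and the real operators $X$ such that $I+X^2$ is Fredholm form a space of the homotopy type of $\Z\times BU$.

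\paragraph{Final remark.}
By Theorem \ref{main}, $\Omega(\T,\T)$ is always contractible. This cannot be extended to all the components of the set where a pencil is invertible. Let $\lambda_0=z_0,\lambda_1,\dots,\lambda_k$ be linear forms in the variables $z_0,\dots,z_d$, and let $A$ be the direct sum of the pencils
\[
\begin{pmatrix}x&\lambda_i(z)\\0&y\end{pmatrix},\qquad0\leq i\leq k .
\]
Then $A(x,y,z)$ is invertible exactly when $x$ is bounded below, $y$ is onto, and all the $\lambda_i(\bar z)$ are invertible, where $\bar z_j:\ker y\to\coker x$ is induced by $z_j$. Consider the open and closed part of this set where $\ker y$ and $\coker x$ are lines. The ratios $\bar z_j/\bar z_0$ map it to the complement in $\K^d$ of the hyperplanes $\lambda_i(1,\cdot)=0$, $i\geq1$. This map has a continuous section, obtained by fixing $x,y,z_0$ and taking the other $z_j$ to be multiples of $z_0$. So the complement of any affine hyperplane arrangement is a retract of a union of components of such a set, in contrast with the short list of homotopy types which occur for Fredholm loci.

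\appendix

\section{Appendix - Isometries}

We prove Lemma \ref{iso}. Let $(a_m)_{m\geq1}$ be a dense sequence in $\mathcal{G}$, with $a_1=I$. The restriction of an operator $a$ to a closed subspace of finite codimension has norm at least $\|\pi(a)\|$. So we can choose unit vectors $\eta_{k,m}$, $1\leq m\leq k$, by induction in the lexicographic order, such that
\[
\|a_m\eta_{k,m}\|\geq\tfrac12\|\pi(a_m)\|,\qquad\langle a_p\eta_{k,m},a_q\eta_{k',m'}\rangle=0\quad\mbox{for all }p,q\leq k\mbox{ and }(k',m')<(k,m).
\]
Set $\xi_k:=c_k\sum_{m\leq k}2^{-m}\eta_{k,m}$, where $c_k\geq1$ is such that $\|\xi_k\|=1$. Then
\begin{equation}
\label{orth}
\langle a_p\xi_k,a_q\xi_l\rangle=0\quad\mbox{if }k\neq l\mbox{ and }\max(k,l)\geq\max(p,q).
\end{equation}
In particular, the $\xi_k$ are orthonormal. Moreover, $\|a_p\xi_k\|\geq2^{-m}\|a_p\eta_{k,m}\|$ for $p,m\leq k$. Letting $k$ tend to infinity and then using the density of the $a_p$, we obtain, for every $g\in\mathcal{G}$ and every $m$,
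\[
\liminf_{k\to\infty}\|g\xi_k\|\geq2^{-m}\liminf_{k\to\infty}\|g\eta_{k,m}\|\geq2^{-m}\Bigl(\tfrac12\|\pi(a_m)\|-\|g-a_m\|\Bigr).
\]
If $g$ is not compact and $\|g-a_m\|<\|\pi(g)\|/4$, the right-hand side is positive.

By a diagonal argument, there is a subsequence $(\xi_{k_i})$ such that the limit
\[
\omega(g,g'):=\lim_{i\to\infty}\langle g\xi_{k_i},g'\xi_{k_i}\rangle
\]
exists for all $g,g'\in\mathcal{G}$. This form is bounded and positive semidefinite, and $\omega(g,g)>0$ when $g$ is not compact. Let $b$ be the isometry which maps an orthonormal basis of $H$ onto $(\xi_{k_i})$. By (\ref{orth}), the matrix of $(a_qb)^*(a_pb)$ has finitely many non-zero entries off the diagonal, and its diagonal converges to $\omega(a_p,a_q)$. So $(g'b)^*(gb)-\omega(g,g')I$ is compact for $g=a_p$, $g'=a_q$, and by density for all $g,g'\in\mathcal{G}$. It remains to set $b_k:=bv_k$, where $v_1,v_2,v_3$ are isometries with orthogonal ranges.
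\qed

\end{document}
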